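\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{thm}{Theorem}
\title{Tight Bounds for Parallel Quantum Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that two rounds of parallel queries suffice for Heisenberg-limited amplitude estimation, and we extend the polynomial method to parallel algorithms.
As applications we determine, up to constant factors, the parallel query complexity of approximate counting, of every partial symmetric function, and of mean estimation under a moment bound of order greater than two.
\end{abstract}

\section{Introduction}

The sequential cost of approximate counting has long been settled.
Estimating a number $K\le N/2$ of marked items among $N$, to a small relative error $\eps=\Omega(1/K)$, takes $\Theta(\eps^{-1}\sqrt{N/K})$ quantum queries~\cite{BHT98,BHMT02,NW99}.
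With $p$ queries per round, Burchard~\cite{Bur19} stated a lower bound of $\Omega(\eps^{-1}\sqrt{N/(pK)})$ rounds.
Low-depth estimation algorithms attain that tradeoff~\cite{GKLPZ22,EK26}.

Oshio, Wada and Yamamoto~\cite{OWY25} found that this lower bound is incorrect.
Their algorithm entangles the processors, and for counting it takes $O(N/(p\eps K)+\log p)$ rounds.
They also corrected the adversary calculation, proving their algorithm optimal up to the additive $\log p$ when $K=\Theta(N)$.
This left open whether the logarithm is necessary, and left a polynomial gap for smaller $K$.

We close both gaps.
For failure probability $\delta=3^{-L}$ with $1\le L\le 10\eps K$, the optimal number of rounds is
\begin{equation}\label{eq.main}
\Theta\left(1+\frac{L}{p\eps}\sqrt{\frac NK}+\sqrt{\frac{LN}{p\eps K}}\right)
\end{equation}
for every $p$ (Theorem~\ref{thm.count}).
For example, take $K=N^{1/2}$, $p=1/\eps=N^{1/4}$ and $L=1$.
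The two earlier upper bounds are $N^{3/8}$ and $N^{1/2}$, while \eqref{eq.main} is $N^{1/4}$.
At the shallow extreme, $O(1/\eta)$ queries in just two rounds estimate any probability to additive error $\eta$, where~\cite{OWY25} uses $O(\eta^{-1}\log(1/\eta))$ queries in $O(\log(1/\eta))$ rounds.
We also show that one round does not suffice.

For constant $\delta$ our contribution to \eqref{eq.main} is the algorithm, since the lower bound then also follows from those of Nayak and Wu~\cite{NW99} and Zalka~\cite{Zal99}.
To obtain the dependence on $\delta$ we need a form of the polynomial method~\cite{Beals01} that distinguishes rounds from queries, and we begin with it.

\section{Parallel Polynomial Method}\label{sec.poly}

We use the model of~\cite{JMW17,Bur19}.
An input $x\in\{0,1\}^N$ of Hamming weight $|x|$ is accessed through $O_x|i,b\rangle=|i,b\oplus x_i\rangle$.
A $p$-parallel algorithm with $T$ rounds measures the state
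\[
\psi_x=U_TO_x^{\otimes p}U_{T-1}\cdots U_1O_x^{\otimes p}U_0|0\rangle ,
\]
where the unitaries $U_t$ are independent of $x$ and may use any workspace.
Intermediate measurements are allowed, since they can be deferred.
For a multi-valued function $F$, let $Q^{p\parallel}_\delta(F)$ be the least $T$ for which the output can be made to lie in $F(x)$ with probability at least $1-\delta$ on every allowed input.
Throughout, $L=\log_3(1/\delta)\ge1$, and $C$ denotes an absolute constant that may change between occurrences.

Fix an algorithm with $T\ge1$ rounds and accepting projector $\Lambda$.
Let $P(k)$ be its acceptance probability averaged over the inputs of weight $k$, and write $\Delta P(k)=P(k+1)-P(k)$.
We will bound all the iterated differences $\Delta^jP$.

The first step is to control, for complex $z$, the polynomial
\begin{equation}\label{eq.A}
A(z)=\sum_{k}\binom Nk z^k(1-z)^{N-k}P(k)=\sum_j\binom Nj\Delta^jP(0)\,z^j .
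\end{equation}
For $z\in[0,1]$ this is the acceptance probability on independent Bernoulli$(z)$ bits.
We purify the random input as in the recording technique of Zhandry~\cite{Zha19}, which was adapted to product distributions in~\cite{HM21} and to parallel queries in~\cite{CFHL21}.
We then let the parameter $z$ be complex.

In the Hadamard basis of the answer qubits,
\[
O_x^{\otimes p}=\sum_{|S|\le p}\chi_S(x)E_S,\qquad \chi_S(x)=(-1)^{\sum_{i\in S}x_i},
\]
where the $E_S$ are fixed orthogonal projectors summing to the identity.
Expanding every round gives $\psi_x=\sum_S\chi_S(x)v_S$ for fixed vectors $v_S$.
Hence, with $c=1-2z$,
\[
A(z)=\sum_{S,S'}\langle v_S|\Lambda|v_{S'}\rangle\,c^{|S\triangle S'|}.
\]
Choose $s$ with $s^2=1-c^2=4z(1-z)$, and put
\[
B=\begin{pmatrix}c&s\\ s&-c\end{pmatrix},\qquad
\Psi(B)=\sum_S v_S\otimes B^S|0^N\rangle .
\]
Here $B^S$ acts on $N$ new qubits, applying $B$ to those indexed by $S$.
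Since $B^2=I$, the operators $B^S$ multiply in the same way as the characters $\chi_S$.
Thus $\Psi(B)$ is obtained by running the algorithm with each round replaced by $\sum_SE_S\otimes B^S$.
Since $B$ is symmetric, its entrywise conjugate satisfies $\bar B^\dagger=B$, and so
\begin{equation}\label{eq.pur}
A(z)=\langle\Psi(\bar B)|\Lambda\otimes I|\Psi(B)\rangle .
\end{equation}

To bound $\|\Psi(B)\|$, we weight the new qubits differently in each round.
Let $V_t=\mathrm{diag}(1,2-t/T)$ for $0\le t\le T$, and let $\gamma=1+2|z|$.
The entries of $V_tBV_{t-1}^{-1}$ are bounded in absolute value by those of
\[
\begin{pmatrix}\gamma&2|s|\\ 2|s|&\gamma-\gamma/(2T)\end{pmatrix}.
\]
A nonnegative symmetric $2\times2$ matrix with diagonal entries $\gamma>\gamma'$ and off-diagonal entry $b$ has norm at most $\gamma+b^2/(\gamma-\gamma')$.
As $|s|^2\le4|z|\gamma$, we get
\[
\|V_tBV_{t-1}^{-1}\|\le\gamma+8T|s|^2/\gamma\le1+34T|z| .
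\]
We also have $\|V_tV_{t-1}^{-1}\|=1$.
The $E_S$ are orthogonal and $|S|\le p$, so
\[
\Bigl\|\sum_SE_S\otimes V_t^{\otimes N}B^S(V_{t-1}^{-1})^{\otimes N}\Bigr\|\le(1+34T|z|)^p .
\]
The weights commute with the algorithm's unitaries, $V_0$ fixes $|0\rangle$, and $V_T=I$.
Multiplying over the rounds therefore gives $\|\Psi(B)\|\le\exp(34pT^2|z|)$.
The same holds for $\bar B$, and \eqref{eq.pur} yields
\[
|A(z)|\le e^{\tau|z|}\quad\text{for all }z\in\mathbb C,\qquad \tau=68pT^2 .
\]

By Cauchy's estimate on the circle $|z|=j/\tau$, the $j$th coefficient of $A$ has modulus at most $(e\tau/j)^j$.
Since $\binom Nj\ge(N/j)^j$, equation~\eqref{eq.A} gives $|\Delta^jP(0)|\le(e\tau/N)^j$.

To reach other weights, let the algorithm first permute the indices at random, so that it accepts each $x$ with probability $P(|x|)$.
Fixing $k$ bits to one leaves a $p$-parallel $T$-round algorithm on $N-k$ bits, so $|\Delta^jP(k)|\le(e\tau/(N-k))^j$.
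Complementing the input gives the same bound with $k+j$ in place of $N-k$.
One of these two numbers is at least $N/2$, and therefore
\begin{equation}\label{eq.markov}
|\Delta^jP(k)|\le(CpT^2/N)^j\qquad(j\ge1,\ 0\le k\le N-j).
\end{equation}

The second step uses only the total number of queries.
With $m=\min\{k,N-k-j\}$, we claim that
\begin{equation}\label{eq.bern}
|\Delta^jP(k)|\le\bigl(CpT/\sqrt{(m+1)N}\bigr)^j .
\end{equation}
By~\cite{Beals01}, $P$ extends to a real polynomial of degree at most $d=2pT$.
If $m=0$, the claim follows from the geometric mean of \eqref{eq.markov} and the trivial bound $2^j$.
If $m\ge1$ and $d^2>mN/4$, the trivial bound alone suffices.
So assume $m\ge1$ and $d^2\le mN/4$.

We use a theorem of Rakhmanov~\cite{Rak07}.
If a polynomial of degree at most $d<n$ has modulus at most $1$ at the $n$ points $-1+(2i-1)/n$, $1\le i\le n$, then its modulus at $\xi$ is at most
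\[
C\log\frac{\pi}{\arctan\bigl(\frac nd\sqrt{R^2-\xi^2}\bigr)}
\qquad\text{for } |\xi|<R=\sqrt{1-d^2/n^2}.
\]
Take $n=N+1$ and $\xi=-1+(2y+1)/n$.
For $y\in[m/2,N-m/2]$ we have $y(N-y)\ge d^2$, so the argument of the arctangent has square $(2y+1)(2N-2y+1)/d^2-1\ge3$.
Hence $|P|\le C$ on this whole interval.

Next we need a Bernstein inequality for higher derivatives.
Let $q$ have degree at most $d$ and modulus at most $1$ on $[-1,1]$.
Bernstein's lemma states that $|q(\cos(u+\ii v))|\le e^{d|v|}$ for real $u,v$.
For $u,\alpha\in[0,\pi]$, the product formula for a difference of cosines gives
\[
|\cos(u+\ii v)-\cos\alpha|\ge2\sin\frac{u+\alpha}2\,\sinh\frac{|v|}2\ge\frac{|v|\sin\alpha}2 .
\]
So for $\xi=\cos\alpha\in(-1,1)$ and all complex $w$, we have $|q(\xi+w)|\le\exp(2d|w|/\sqrt{1-\xi^2})$.
Cauchy's estimate then gives $|q^{(j)}(\xi)|\le(2ed/\sqrt{1-\xi^2})^j$.
Rescaling to $[m/2,N-m/2]$, we find for $y\in[m,N-m]$ that
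\[
|P^{(j)}(y)|\le C\left(\frac{2ed}{\sqrt{(y-m/2)(N-m/2-y)}}\right)^j\le C\left(\frac{2ed}{\sqrt{mN/8}}\right)^j .
\]
The difference $\Delta^jP(k)$ is an average of $P^{(j)}$ over $[k,k+j]\subseteq[m,N-m]$, which proves \eqref{eq.bern}.
Combining \eqref{eq.markov} and \eqref{eq.bern}, we have:

\begin{thm}\label{thm.poly}
Let $P(k)$ be the average acceptance probability, on inputs of weight $k$, of a $p$-parallel algorithm with $T\ge1$ rounds.
For $j\ge1$, $0\le k\le N-j$ and $\kappa=1+\min\{k,N-k-j\}$,
\[
|\Delta^jP(k)|\le\left(\frac{C}{\rho(\kappa)}\right)^j,
\qquad\text{where}\quad
\rho(\kappa)=\frac{\sqrt{\kappa N}}{pT}+\frac{N}{pT^2}.
\]
\end{thm}

\section{Two-Round Estimation Method}\label{sec.alg}

Our algorithms work in the more general setting of amplitude estimation.
A black-box unitary $U$ prepares $\psi=U|0\rangle$, a projector $\Pi$ is known, and the goal is to estimate $a=\|\Pi\psi\|^2$.
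A round consists of at most $p$ simultaneous calls to $U$ or $U^\dagger$.
Querying $O_x$ on the uniform superposition gives $a=|x|/N$, at one query per call.

We first estimate $a$ to within $O(L/p)$ in two rounds.
As in~\cite{OWY25}, many processors add their phases onto one control qubit, and the total is read by robust phase estimation~\cite{Hig09,KLY15}.
For this to work, each processor may reduce the coherence of the control by only about $1/p$.
In~\cite{OWY25} this is ensured for all $a$ at once, by a polynomial of degree $O(\log p)$.
We use a two-call circuit whose loss vanishes quadratically at one adjustable value of $a$.
Classical sampling locates that value well enough, and it can share the first round.
Kimura and Mitarai~\cite{KM26} also tune a parallel test with a preliminary estimate, in a phase estimation algorithm of logarithmic depth.

Given a guess $a_0\in[0,1]$, attach two qubits to $\psi$ and define
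\begin{gather*}
\phi=|+\rangle\otimes\psi\otimes\beta,\qquad \beta=\sqrt{a_0}\,|0\rangle+\sqrt{1-a_0}\,|1\rangle,\\
W=2\bigl(|0\rangle\langle0|\otimes\Pi\otimes I+|1\rangle\langle1|\otimes I\otimes|1\rangle\langle1|\bigr)-I .
\end{gather*}
Then $W$ is a known reflection, and $\mu=\langle\phi|W|\phi\rangle$ equals $a-a_0$.
The operators $(I\pm\ii W)/\sqrt2$ are known unitaries.
Put $\phi_\pm=(I\pm\ii W)\phi/\sqrt2$ and $R_\phi=2|\phi\rangle\langle\phi|-I$.
We have $\langle\phi_-|\phi\rangle=\langle\phi|\phi_+\rangle=(1+\ii\mu)/\sqrt2$ and $\langle\phi_-|\phi_+\rangle=\ii\mu$, so
\[
g(\mu):=\langle\phi_-|R_\phi|\phi_+\rangle=1+\ii\mu-\mu^2 .
\]
Writing $\varphi(\mu)=\arg g(\mu)$, we find for $|\mu|\le1$ that
\begin{equation}\label{eq.g}
|g(\mu)|^2=1-\mu^2+\mu^4,\qquad \varphi'(\mu)=\frac{1+\mu^2}{1-\mu^2+\mu^4}\ge1 .
\end{equation}
In particular $\varphi$ maps $[-1,1]$ onto $[-\pi/2,\pi/2]$ and has a $1$-Lipschitz inverse.

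A \emph{test of size $q$} proceeds as follows.
\begin{enumerate}
\item In the first round, prepare $q$ copies of $\psi$.
\item Without queries, attach the extra qubits and one control qubit, and form $(|0\rangle\phi_-^{\otimes q}+|1\rangle\phi_+^{\otimes q})/\sqrt2$.
\item In the second round, apply $U^\dagger$ to each copy.
\item Conditioned on the control being $1$, reflect each copy about the known state $|+\rangle\otimes|0\rangle\otimes\beta$. Measure Pauli $X$ or $Y$ on the control.
\end{enumerate}
Up to a unitary that does not touch the control, the measured state is $(|0\rangle\phi_-^{\otimes q}+|1\rangle(R_\phi\phi_+)^{\otimes q})/\sqrt2$.
The two measurements therefore have means $\mathrm{Re}\,g(\mu)^q$ and $\mathrm{Im}\,g(\mu)^q$.
Observe that $a_0$ is not needed until the first round is over.

Fix $n=2^J$.
In the first round, also prepare and measure $\lceil2n\ln(4/\delta)\rceil$ further copies of $\psi$, and let $a_0$ be the observed frequency of $\Pi$.
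By Hoeffding's inequality, $\mu^2\le1/(4n)$ except with probability $\delta/2$.
Condition on such an $a_0$.
Then \eqref{eq.g} gives $|g(\mu)|^q\ge3/4$ for all $q\le n$.

For each $j=0,\ldots,J$, run $\nu_j=\lceil32\ln(2^{J-j+4}/\delta)\rceil$ tests of size $2^j$ with each of the two measurements, all in the same two rounds.
By Hoeffding's inequality again, every empirical mean is within $1/4$ of its expectation, except with probability $\sum_j4e^{-\nu_j/32}\le\delta/2$.
In that event each $g(\mu)^{2^j}$ is known to within $\sqrt2/4<3/8$.
This gives an angle $\alpha_j$ within $\pi/6$ of $2^j\varphi(\mu)$ modulo $2\pi$.

Let $\varphi_0$ be the representative of $\alpha_0$ in $(-\pi,\pi]$.
For $j\ge1$, let $\varphi_j$ be the solution of $2^j\varphi_j\equiv\alpha_j\pmod{2\pi}$ nearest to $\varphi_{j-1}$.
By induction $|\varphi_j-\varphi(\mu)|\le2^{-j}\pi/6$: the solution with this accuracy is within $2^{-j}\pi/2$ of $\varphi_{j-1}$, while solutions are $2^{-j}\cdot2\pi$ apart.
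Clip $\varphi_J$ to $[-\pi/2,\pi/2]$ and output $a_0+\varphi^{-1}(\varphi_J)$.
The error is at most $\pi/(6n)$.

Each round makes at most $\lceil2n\ln(4/\delta)\rceil+\sum_j2^{j+1}\nu_j=O(nL)$ calls.
Choose the largest $n$ for which this is at most $p$.
If there is none, then $p=O(L)$ and we output $0$.
This proves:

\begin{thm}\label{thm.two}
One round of at most $p$ calls to $U$, followed by one round of at most $p$ calls to $U^\dagger$, gives an estimate $\hat a$ with $|\hat a-a|\le CL/p$ with probability at least $1-\delta$, for every $a\in[0,1]$.
\end{thm}

With more rounds available, we amplify before estimating.
The amount of amplification is chosen from a confidence interval, as in~\cite{AR20,GGZW21}.
Write $a=\sin^2\theta$ with $\theta\in[0,\pi/2]$, and put $\lambda=L/p$.
The Grover iterate $G=(2|\psi\rangle\langle\psi|-I)(I-2\Pi)$ rotates $\psi$ by $2\theta$.
So for each integer $t\ge1$ there is an amplitude estimation instance with probability $\sin^2t\theta$, whose unitary costs at most $t+2$ calls.
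For odd $t$ it is $G^{(t-1)/2}U$ with projector $\Pi$.
For even $t$ it is $U^\dagger G^{t/2}U$ with projector $I-|0\rangle\langle0|$.

Let $M\ge1$ be an integer.
With $O(M)$ calls, phase estimation on $G$ finds $\theta$ to within $\pi/(48M)$ with probability at least $8/\pi^2$ \cite[Theorem~11 and the proof of Theorem~12]{BHMT02}.
The median $\theta_0$ of $p_0=\Theta(L)$ runs has this accuracy except with probability $\delta/2$.
Suppose first that $p\ge p_0$, so that the runs can be simultaneous.
Replacing $\Pi$ by $I-\Pi$ if necessary, we may assume $\theta_0\le\pi/4$.
Condition on $\theta$ lying in
\[
\mathcal I=\{\vartheta\in[0,\pi/2]:|\vartheta-\theta_0|\le\pi/(48M)\}.
\]
For an integer $t\in[M,2M]$ chosen below, estimate $\sin^2t\theta$ by Theorem~\ref{thm.two}, with failure probability $\delta/2$.
Choose $\hat\theta\in\mathcal I$ so that $\sin^2t\hat\theta$ is closest to the estimate, and output $\hat a=\sin^2\hat\theta$.
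On success, $|\sin^2t\hat\theta-\sin^2t\theta|=O(\lambda)$.

If $M\theta_0\le\pi/4$, take $t=M$.
On $\mathcal I$ we have $2M\vartheta\le2\pi/3$, so
\[
\frac{d(\sin^2M\vartheta)}{d(\sin^2\vartheta)}=\frac{M\sin2M\vartheta}{\sin2\vartheta}\ge\frac25M^2 .
\]
Hence $|\hat a-a|=O(\lambda/M^2)$.

If $M\theta_0>\pi/4$, consider the numbers $2t\theta_0$ for $M\le t\le2M$.
They span more than $\pi/2$ in steps of at most $\pi/2$, so one of them lies in $[\pi/4,3\pi/4]+\pi\mathbb Z$.
Take that $t$.
On $\mathcal I$ we have $|2t\vartheta-2t\theta_0|\le\pi/12$, so the derivative of $\sin^2t\vartheta$ has modulus $t|\sin2t\vartheta|\ge M/2$.
Hence $|\hat\theta-\theta|=O(\lambda/M)$, and Taylor's theorem gives
\[
|\hat a-a|\le2\sqrt{a(1-a)}\,|\hat\theta-\theta|+|\hat\theta-\theta|^2
=O\bigl(\lambda\sqrt{a(1-a)}/M+\lambda^2/M^2\bigr).
\]

The procedure takes $O(M)$ rounds, so a budget of $T$ rounds allows $M=\Theta(T)$.
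If $T\ge2$ is too small for $M=1$, we use Theorem~\ref{thm.two} alone.

Finally suppose $p<p_0$.
A $p_0$-parallel round can be simulated in $\lceil p_0/p\rceil=O(\lambda)$ rounds, so we can afford $T'=\lfloor T/\lceil p_0/p\rceil\rfloor$ of them.
If $T'\ge2$, the preceding cases give error $O(\sqrt{a(1-a)}/T'+1/T'^2)$, where $1/T'=O(\lambda/T)$.
If $T'<2$, then $\lambda/T=\Omega(1)$ and we output $0$.
In all cases we obtain:

\begin{thm}\label{thm.ae}
For all $p\ge1$, $T\ge2$ and $\delta\le1/3$ there is a $p$-parallel algorithm with $T$ rounds that, for every $a\in[0,1]$, achieves
\[
|\hat a-a|\le C\left(\frac{L\sqrt{a(1-a)}}{pT}+\frac{L}{pT^2}+\frac{L^2}{p^2T^2}\right)
\]
with probability at least $1-\delta$.
\end{thm}

For constant $\delta$, this is the error bound of~\cite{BHMT02} for $T$ sequential calls, divided by $p$.

\section{Applications}

We begin with approximate counting.
Let $F_{K,\eps}$ be defined on the inputs with $|x|\ge K$ by $F_{K,\eps}(x)=[(1-\eps)|x|,(1+\eps)|x|]$.

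For the upper bound, apply Theorem~\ref{thm.ae} with $a=|x|/N\ge K/N$.
Each of its three terms contributes at most $\eps a/3$ once $T$ is a large enough constant times
\[
1+\frac L{p\eps}\sqrt{\frac NK}+\sqrt{\frac{LN}{p\eps K}}+\frac Lp\sqrt{\frac N{\eps K}} .
\]
For $\eps\le1$ the last summand is at most the second.

For the lower bound, assume $K\le N/2$ and $\eps\le1/10$.
Put $D=\eps K$, and assume $L\le10D$.
Given a counting algorithm, accept when its output exceeds $K+2.5D$.
Since $(1+\eps)(K+D)\le K+2.1D$ and $(1-\eps)(K+4D)\ge K+2.6D$,
\begin{equation}\label{eq.gap}
P(k)\le\delta\quad(K\le k\le K+D),\qquad P(k)\ge2/3\quad(k\ge K+4D).
\end{equation}
In particular $T\ge1$.
We show that $\rho(K)=O(D/L)$.
Every difference used below has $\kappa\ge K/2$, and hence $\rho(\kappa)\ge\rho(K)/\sqrt2$.

If $L<20$, sum Theorem~\ref{thm.poly} with $j=1$ over $K\le k<K+\lceil4D\rceil$.
This gives $1/3\le C\lceil4D\rceil/\rho(K)$, which suffices because $D\ge1/10$.

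If $L\ge20$, we use the many points where $P$ nearly vanishes, as was done for small-error search in~\cite{BCWZ99}.
Set
\[
\ell=\lfloor L/20\rfloor,\qquad h=\lfloor D/\ell\rfloor,\qquad n=\lceil4D/h\rceil,\qquad H(i)=P(K+ih).
\]
Then $h\ge2$, $4\ell\le n\le8\ell$ and $4D\le nh\le5D\le K/2$.
By \eqref{eq.gap}, $H(n)\ge2/3$ and $|\Delta^jH(0)|\le2^j\delta$ for $j<\ell$.
For $0\le i\le n-\ell$, the difference $\Delta^\ell H(i)$ is a sum of $h^\ell$ terms $\Delta^\ell P(k)$ with $K\le k\le3K/2-\ell$.
Newton's formula with remainder and Theorem~\ref{thm.poly} now give
\begin{align*}
\frac23\le H(n)&=\sum_{j<\ell}\binom nj\Delta^jH(0)+\sum_{i=0}^{n-\ell}\binom{n-1-i}{\ell-1}\Delta^\ell H(i)\\
&\le3^n\delta+\binom n\ell\left(\frac{Ch}{\rho(K)}\right)^\ell
\le\frac13+\left(\frac{2^8Ch}{\rho(K)}\right)^\ell .
\end{align*}
Thus $\rho(K)=O(h)=O(D/L)$.

Both terms of $\rho(K)$ are therefore $O(\eps K/L)$.
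Solving each for $T$ gives our main result:

\begin{thm}\label{thm.count}
Let $p\ge1$, $1\le K\le N/2$, $0<\eps\le1/10$ and $\delta=3^{-L}$ with $1\le L\le10\eps K$. Then
\[
Q^{p\parallel}_\delta(F_{K,\eps})=\Theta\left(1+\frac{L}{p\eps}\sqrt{\frac NK}+\sqrt{\frac{LN}{p\eps K}}\right).
\]
The upper bound holds for all $1\le K\le N$, $0<\eps\le1$ and $L\ge1$.
\end{thm}

At constant error the algorithm need not be told $K$, provided $x\ne0$.
Assume $p\ge360$, which costs only a constant factor.
First query $p$ independent random positions, and if one is marked, let $s$ be the index of the first success.
Otherwise, for $j=1,2,\ldots$, run $p$ Grover searches with $(3^j-1)/2$ iterations each, and set $s=p9^j$ at the first success.
Each search succeeds with probability $\sin^2(3^j\theta)\le9^ja$, so a union bound gives $\Pr[s\le1/(20a)]\le9/160$.

For the other direction, let $j\ge0$ be least with $p9^ja\ge10$.
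If $j=0$, then $s\le\lceil10/a\rceil$ except with probability $e^{-10}$.
If $j\ge1$, then $9^ja\le1/4$, so $\sin^2(3^j\theta)\ge0.4\cdot9^ja$, and $s\le90/a$ except with probability $e^{-4}$.
So with probability at least $0.9$, the value $K=\lceil N/(20s)\rceil$ satisfies $|x|/1800\le K\le|x|$ and is found in $O(1+\sqrt{N/(p|x|)})$ rounds.
Now count with this $K$ and $\delta=1/9$.
With probability at least $2/3$, the answer is correct and arrives within the bound of Theorem~\ref{thm.count} for $K=|x|$ and $L=1$.

\medskip
Next we show that the two rounds of Theorem~\ref{thm.two} cannot be reduced to one.
(For total Boolean functions, limits on one-round algorithms were proved in~\cite{Mon10}.)
Take $T=1$ and $\delta=1/3$ in \eqref{eq.gap}, and assume $\eps^2K\ge100$.
Let
\[
z=\sin^2\theta=(K+D/2)/N,\qquad z'=\sin^2\theta'=(K+5D)/N .
\]
Under either Bernoulli distribution, Chebyshev's inequality puts $|x|$ within $D/2$ of its mean except with probability $6K/D^2\le0.06$.
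Hence $A(z')-A(z)\ge1/5$.
Also $z,z'\in[K/N,3/4]$, so $\theta'-\theta\le4.5\eps\sqrt{K/N}<\pi/4$.

Let $B,B'$ be the corresponding matrices of Section~\ref{sec.poly}, with nonnegative off-diagonal entries.
They are real orthogonal, so $\Psi(B)$ and $\Psi(B')$ are unit vectors.
By \eqref{eq.pur}, their squared overlap is at most $1-1/25$.
On the other hand, with a single round,
\[
\langle\Psi(B)|\Psi(B')\rangle=\sum_{|S|\le p}\bigl\|E_SU_0|0\rangle\bigr\|^2\cos^{|S|}(2\theta'-2\theta)\ge1-2p(\theta'-\theta)^2 .
\]
Thus $p=\Omega(N/(\eps^2K))$, which classical sampling attains.
Together with Theorems~\ref{thm.two} and~\ref{thm.count}, this gives:

\begin{thm}\label{thm.one}
Let $K\le N/2$, $\eps\le1/10$ and $\eps^2K\ge100$.
Computing $F_{K,\eps}$ with error probability $1/3$ takes $\Theta(N/(\eps^2K))$ queries in one round, and $\Theta(N/(\eps K))$ queries in two rounds or in any larger constant number of rounds.
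\end{thm}

The same tools handle every problem whose answer is determined by $|x|$.
Let $f$ be a nonconstant function on a subset of $\{0,\ldots,N\}$, and suppose we must compute $f(|x|)$ under the promise that it is defined.
The sequential complexity is known~\cite{NW99,AA14}.
For total Boolean $f$, the parallel complexity was known up to logarithmic factors \cite[Theorem~64]{CGV24}.

Let $k<l$ with $f(k)\ne f(l)$, and put $n=l-k$.
Accepting when the output is $f(l)$ gives $P(l)-P(k)\ge1/3$.
Summing \eqref{eq.markov} with $j=1$ shows that $T=\Omega(\sqrt{N/(pn)})$.
For the difference $\Delta P(k+u-1)$ with $1\le u\le n$, the denominator in \eqref{eq.bern} satisfies
\[
(m+1)N\ge(k+u)(N-k-u+1)\ge l(N-k)\,\frac{u(n+1-u)}{n^2}.
\]
Since $\sum_{u=1}^n(u(n+1-u))^{-1/2}\le\pi$, summing \eqref{eq.bern} shows that $T=\Omega(\sqrt{l(N-k)}/(pn))$.

Conversely, let $T\ge2$ exceed a large constant times both bounds, for all such pairs.
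Estimate $w=|x|$ by Theorem~\ref{thm.ae} with $L=1$.
Whenever $w\in\{k,l\}$ we have $w(N-w)\le l(N-k)$, so the error is less than $(l-k)/2$.
The point of the domain nearest to the estimate therefore has the same value of $f$ as $w$.
We conclude:

\begin{thm}\label{thm.sym}
For every nonconstant partial symmetric function $f$ and every $p\ge1$,
\[
Q^{p\parallel}_{1/3}(f)=\Theta\left(1+\max_{k<l,\ f(k)\ne f(l)}\left[\frac{\sqrt{l(N-k)}}{p\,(l-k)}+\sqrt{\frac N{p\,(l-k)}}\right]\right).
\]
\end{thm}

Our last application is to Monte Carlo estimation.
Suppose that measuring $U|0\rangle$ yields a real random variable $Y$ with $\E|Y|^r\le1$, for a fixed $r>2$.
We use the dyadic decomposition of~\cite{Hei02,Mon15}.
Treating the positive and negative parts separately, assume $Y\ge0$.
Given $T\ge1$, let $J=\lceil r^{-1}\log_2(pT^2)\rceil$ and
\[
a_0=\E[Y;\,Y\le1],\qquad a_j=2^{-j}\,\E[Y;\,2^{j-1}<Y\le2^j]\quad(1\le j\le J).
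\]
A controlled rotation turns each $a_j$ into an amplitude estimation instance.
The moment bound gives $a_j\le2^{-r(j-1)}$ and $0\le\E Y-\sum_j2^ja_j\le2^{-J(r-1)}$.

Put $u_j=2+\min\{j,J-j\}$, and estimate $a_j$ by Theorem~\ref{thm.ae} with
\[
L_j=2u_j,\qquad p_j=\lceil p/u_j^2\rceil,\qquad T_j=1+\lceil pT/(u_j^2p_j)\rceil .
\]
The failure probabilities sum to at most $1/36$.
Run side by side, these estimators take at most $T+1$ rounds and make $O(pT+J)=O(pT)$ calls in all.
Splitting each round of $q$ calls into $\lceil q/p\rceil$ rounds gives a $p$-parallel algorithm with $O(T)$ rounds.
Since $p_jT_j\ge pT/u_j^2$ and $T_j\ge T/u_j^2$, its total error is at most
\[
2^{-J(r-1)}+C\sum_{j=0}^J2^ju_j^6\left(\frac{2^{-r(j-1)/2}}{pT}+\frac1{pT^2}\right)
=O_r\left(\frac1{pT}+\frac1{(pT^2)^{1-1/r}}\right).
\]

For the lower bound at error $\eta$, let $i$ be a uniformly random index and apply Theorem~\ref{thm.sym} twice.
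With $Y=x_i$ and $N=\lfloor1/(3\eta)\rfloor$, the estimate determines $|x|$, which takes $\Omega(1+N/p)$ rounds.
With $Y=N^{1/r}x_i$, $|x|\le1$ and $N=\lfloor(3\eta)^{-r/(r-1)}\rfloor$, it distinguishes weight $0$ from weight $1$, which takes $\Omega(\sqrt{N/p})$ rounds.
The bounds agree:

\begin{thm}\label{thm.mean}
Fix $r>2$, and let $0<\eta\le1/10$.
The number of $p$-parallel rounds needed to estimate $\E Y$ to within $\eta$ with probability $2/3$, for all $Y$ with $\E|Y|^r\le1$, is
\[
\Theta_r\left(1+\frac1{p\eta}+\frac1{\sqrt p\;\eta^{r/(2r-2)}}\right).
\]
\end{thm}

\section{Discussion}

At constant error, counting parallelizes perfectly up to $p\approx1/\eps$, where the depth has fallen to the search time $\sqrt{N/K}$.
Beyond that point, extra processors give only the square-root gain familiar from search.
Apart from the additive constant, the bound stated in~\cite{Bur19} is too large by a factor of order $\sqrt{\min\{p,1/\eps\}}$.

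For Monte Carlo simulation with bounded payoffs, the full quadratic speedup is available while each processor runs the simulation once forward and once backward.
Theorem~\ref{thm.mean} shows how heavy tails erode this.
The speedup is linear in $p$ up to $p\approx\eta^{-(r-2)/(r-1)}$, and this range closes as $r$ approaches $2$.

These statements concern query depth.
The processors must be entangled, and sharing the control qubit takes depth $O(\log p)$ with two-qubit gates.
A fault on any one of them can spoil a test, so the reduction in depth does not by itself relax the required error rate per query.
We also leave open the exact complexity for $\log(1/\delta)\gg\eps K$.
There the upper bound of Theorem~\ref{thm.count} still holds, but it cannot remain tight for all $\delta$, since $\lceil N/p\rceil$ rounds read the entire input.

\end{document}
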